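\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\let\sminus\smallsetminus
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{Zariski $k$-plets via a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Degtyarev's theorem that irreducible plane
curves of degree~$m$ with a fixed set of singularities and abelian
fundamental group can form exponentially many equisingular
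deformation families. The same proof raises the lower bound from
$2^{3m/2-o(m)}$ to $4^{m-o(m)}$.
\end{abstract}

\keywords{Zariski pair, trigonal curve, Wronskian, binary tree}

\subjclass[2020]{Primary: 14H50; Secondary: 14H30, 14H57}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}\label{results}
All curves in this paper are complex and reduced, and singular points
are classified by their embedded topological (equivalently, piecewise
linear) type. An \emph{equisingular deformation family} is a path
component of the space of plane curves with a given degree and set of
singularities. Irreducible curves chosen from $k$ different
components of one such space form a \emph{Zariski $k$-plet}.

The subject goes back to Zariski's sextics with six
cusps~\cite{Zariski}. Artal Bartolo and Tokunaga~\cite{AT} found
collections of reducible curves whose size is linear in the degree,
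and Degtyarev~\cite{Degtyarev} found collections of irreducible
curves of exponential size. L\"onne and Penegini~\cite{LP} later
obtained collections of subexponential size whose members also differ
topologically. Our aim is a short proof of the main theorem
of~\cite{Degtyarev}.

Fix an integer $m\ge8$ and write $m=2k+2+\epsilon$ with $k\ge3$ and
$\epsilon\in\{0,1\}$.

\begin{theorem}[Degtyarev]\label{th.main}
For a suitable set of singularities, the irreducible plane curves~$C$
of degree~$m$ having these singularities form at least
\[
Z(m)=\frac1k\binom{2k-2}{k-1}\binom{k}{[k/2]}\binom{[k/2]}{\epsilon}
\]
equisingular deformation families, and all of them have
$\pi_1(\PP^2\sminus C)=\Z_m$.
\end{theorem}

We prove a more precise statement. Put
\[
n=k+\epsilon,\qquad d=5k-2+3\epsilon .
\]
Fix a sequence $w=(w_1,\dots,w_n)$ of nonnegative integers with sum
$k-2$, and let $\nu(w)$ be the number of its distinct rearrangements.
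Denote by $\bS(w)$ the set of singularities consisting of a point~$Q$
of type~$\bA_{d-1}$ and a point~$O$ of multiplicity $m-3$ with the
following property. After $O$ is blown up, the proper
transform~$\tilde C$ of the curve meets the exceptional curve~$E$
\begin{itemize}
\item[--] at a point of type~$\bE_6$, with intersection index
$3+\epsilon$, and
\item[--] for each $w_i>0$, at a point of type~$\bA_{2w_i}$, with
intersection index~$2w_i$.
\end{itemize}
These conditions say that the branches at~$O$ have distinct tangents
and prescribed multiplicity sequences, so they describe exactly one
topological type, see~\cite{Wall}.

\begin{theorem}\label{th.weights}
Every plane curve~$C$ of degree~$m$ with the set of singularities
$\bS(w)$ is irreducible and has $\pi_1(\PP^2\sminus C)=\Z_m$. These
curves form at least
\[
Z(m,w)=\frac{\nu(w)}{1+\epsilon}\cdot\frac1n\binom{2n-2}{n-1}
\]
equisingular deformation families.
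\end{theorem}

We prove Theorem~\ref{th.weights} in~\ref{proof.weights} and deduce
Theorem~\ref{th.main} in~\ref{proof.main}. While
$Z(m)=2^{3m/2-o(m)}$, a good choice of~$w$ gives
$Z(m,w)=4^{m-o(m)}$, see Remark~\ref{growth}. In~\cite{Degtyarev}
this rate is reached only by reducible curves. The table compares the
two counts for the sequence~$w$ used in~\ref{proof.main}.
\[
\begin{array}{|c|ccccccc|}
\hline
m      & 8 & 9  & 10 & 11 & 12  & 13  & 14\\ \hline
Z(m)   & 6 & 6  & 30 & 60 & 140 & 280 & 840\\ \hline
Z(m,w) & 6 & 10 & 30 & 70 & 280 & 630 & 2520\\ \hline
\end{array}
\]

\subsection{Earlier results and tools}
The equation of~$C$ is cubic in one of the variables. Completing the
cube turns it into $Y^3-3p(x)Y+2q(x)=0$, and the point~$Q$ forces
$p^3-q^2$ to be divisible by~$x^d$. A count of degrees shows that, up
to scaling, there are only finitely many such pairs $(p,q)$, so the
pair cannot change in a deformation. Conversely, each pair produces
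many curves by an explicit substitution.

The shape of the examples is due to Degtyarev~\cite{Degtyarev}, who
builds on Orevkov's use of \emph{dessins d'enfants} for trigonal
curves~\cite{Orevkov}. From~\cite{Degtyarev} we take the point of
multiplicity $m-3$, the binary trees with loops, and the idea that
one totally ramified branch makes the group abelian. Our substitution
is a composition of elementary transformations like those used there.
The Wronskian argument and the use of Riemann's existence theorem are
classical in the study of Davenport's bound~\cite{Davenport} for
$\deg(p^3-q^2)$; see Stothers~\cite{Stothers},
Zannier~\cite{Zannier}, and Pakovich and Zvonkin~\cite{PZ}.

The main simplification concerns deformations. The proof
in~\cite{Degtyarev} describes singular fibers by the $j$-invariant,
classifies fiberwise deformations by decorated graphs modulo local
moves (using~\cite{DIK}), shows that maximal curves do not
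degenerate, and then compares fiberwise deformations with
equisingular ones. Here, this whole chain is replaced by the degree
count in~\ref{rigidity} and the identity~\eqref{eq.model}, which
applies to every curve with the given singularities. The construction
is also more uniform: instead of three kinds of modifications at
finite points we use one kind, taken with multiplicities~$w_i$, and
this is what improves the bound. No braid monodromy is computed.
Riemann's existence theorem is still needed, but only once, to
produce the pairs $(p,q)$.

\subsection{Contents of the paper}
Section~\ref{S.triples} shows that the polynomial data are rigid and
counts them. Section~\ref{S.models} extracts these data from a curve,
and Section~\ref{S.group} finds the fundamental group. In
Section~\ref{S.construction} we build a curve from the data and prove
both theorems.

\section{Extremal triples}\label{S.triples}

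\subsection{Rigidity}\label{rigidity}
Put $M=2k-1+\epsilon$ and $N=3k-1+2\epsilon$, so that
\[
M+N=d,\qquad N-M=n,\qquad 2N-3M=1+\epsilon .
\]
In particular, $N$ is prime to~$3$ and $M=[2N/3]$.

\begin{definition}\label{def.triple}
A triple $(p,q,\alpha)$ of polynomials in $\C[x]$ is \emph{extremal}
if
\begin{enumerate}
\item $\deg p\le M$ and $\deg q=N$;
\item $p(0)\ne0$ and $\Delta:=p^3-q^2$ is divisible by~$x^d$;
\item $\alpha=\prod_{w_i>0}(x-x_i)^{w_i}$ for some distinct nonzero
roots~$x_i$ of~$\Delta$.
\end{enumerate}
The triples
$\bigl(\mu^2p(\lambda x),\,\mu^3q(\lambda x),\,
\lambda^{2-k}\alpha(\lambda x)\bigr)$, $\lambda,\mu\in\C^*$, are
called \emph{equivalent} to $(p,q,\alpha)$.
\end{definition}

\begin{lemma}\label{wronskian}
In an extremal triple, $\deg p=M$ and $p$, $q$ are coprime. The
root~$0$ of~$\Delta$ has multiplicity exactly~$d$, and all other
roots are simple.
\end{lemma}

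\begin{proof}
Since $3\deg p\ne2N$, the Wronskian $W=3p'q-2pq'$ is nonzero and has
degree $\deg p+N-1\le d-1$. On the other hand, the identity
\[
p^2W=q\Delta'-2q'\Delta
\]
shows that $x^{d-1}$ divides~$W$. Hence $\deg p=M$ and $W=cx^{d-1}$,
$c\ne0$. A common root of $p$ and~$q$ would be a nonzero root of~$W$,
so there is none. Thus $p$ does not vanish at the roots of~$\Delta$.
By the same identity, a root of~$\Delta$ of multiplicity~$r$ is a
root of~$W$ of multiplicity at least $r-1$, which gives the last
assertion.
\end{proof}

\begin{proposition}\label{rigid}
A continuous path of extremal triples stays within one equivalence
class.
\end{proposition}

\begin{proof}
The map $(\lambda,\mu)\mapsto(\mu^2\lambda^M,\mu^3\lambda^N)$ is a
covering of $(\C^*)^2$, so we can rescale the path continuously to
make $p$ and~$q$ monic. Each pair $(p,q)$ allows finitely
many~$\alpha$. It therefore suffices to show that the algebraic set
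of monic pairs of degrees $M$, $N$ satisfying~\ref{def.triple}(2) is
finite.

A Zariski tangent vector $(\dot p,\dot q)$ to this set has
$\deg\dot p<M$, $\deg\dot q<N$, and
$3p^2\dot p\equiv2q\dot q\bmod x^d$. Multiply by~$q$, replace $q^2$
with~$p^3$, and cancel~$p^2$ to get
\[
3q\dot p\equiv2p\dot q\mod x^d .
\]
Both sides have degree less than $M+N=d$, so they are equal. As $p$
and~$q$ are coprime, $p$ divides~$\dot p$, whence $\dot p=\dot q=0$.
So the set has dimension zero.
\end{proof}

\subsection{Binary trees}
We use Riemann's existence theorem in the following form,
see~\cite[Chapter~2]{LZ} or~\cite[\S2.2]{PZ}.
\emph{Up to an orientation preserving homeomorphism, any connected
graph with $N$ edges in the sphere is $j^{-1}[0,1]$ for a rational
function~$j$ of degree~$2N$. The zeros of~$j$ are the vertices, with
multiplicities equal to their valencies. Each edge contains a double
zero of $j-1$. Each face contains one pole, whose order is the number
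of sides of the face.}

\begin{proposition}\label{count}
There are at least $Z(m,w)$ equivalence classes of extremal triples.
\end{proposition}

\begin{proof}
Consider rooted plane binary trees with $n$ leaves, each vertex other
than a leaf having a left and a right child. Their number is the
Catalan number $\frac1n\binom{2n-2}{n-1}$. Choose a tree and one of
the $\nu(w)$ ways to place the weights~$w_i$ on its leaves.

Attach a small loop to each leaf and, if $\epsilon=0$, attach a
pendant edge to the root in the position of its missing parent. The
resulting graph has $N$ edges, $M$ trivalent vertices, and one vertex
of valency $1+\epsilon$. Its faces are $n$ monogons and an outer face
with $2N-n=d$ sides. Take a function~$j$ as above, and choose the
coordinate~$x$ so that the vertex of valency $1+\epsilon$ is
at~$\infty$ and the pole in the outer face is at~$0$. Then
\[
j=p^3/\Delta,\qquad j-1=q^2/\Delta
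\]
for polynomials $p$, $q$, $\Delta$
satisfying~\ref{def.triple}(1) and~(2). Define~$\alpha$ by taking
for~$x_i$ the pole inside the loop carrying the weight~$w_i$.

If two such triples are equivalent, their functions are $j(x)$ and
$j(\lambda x)$, so the weighted graphs differ by an orientation
preserving homeomorphism of the sphere. It respects the only vertex
of valency less than~$3$, hence the root. It also respects the cyclic
order of edges, hence the left and right child at each trivalent
vertex. Thus the weighted trees coincide, except that for
$\epsilon=1$ the two subtrees at the root may be interchanged. So
each class arises at most $1+\epsilon$ times.
\end{proof}

\section{Trigonal models}\label{S.models}

\subsection{Two local forms}\label{local}
Consider a cubic $P=Y^3-3p(x)Y+2q(x)$. Its discriminant is
$108\Delta$, where $\Delta=p^3-q^2$. Let $x_0$ be a root of~$\Delta$
of multiplicity~$r$ with $p(x_0)\ne0$. Then $P(x_0,Y)$ has one simple
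and one double root, and near~$x_0$ one has
\begin{equation}\label{eq.factor}
P=(Y-\eta)\bigl((Y+\eta/2)^2-\psi\bigr),\qquad
\eta(x_0)\ne0,\quad\operatorname{ord}_{x_0}\psi=r,
\end{equation}
with $\eta(x)$, $\psi(x)$ holomorphic. The second factor defines a
singular point of type~$\bA_{r-1}$, or a smooth point if $r=1$.

Next, let $(x,y)$ be affine coordinates in~$\PP^2$ and let $O$ be the
common point of the lines $x=\mathrm{const}$. In the blow-up of~$O$,
the curve~$E$ is covered by the charts $(x,1/y)$ and $(1/x,x/y)$, and
in both it is the zero set of the second coordinate. Consider a
branch through the origin of the second chart, parametrized so that
$x=t^{-3}$. It is of type~$\bE_6$ and meets~$E$ with index
$3+\epsilon$ if and only if
\begin{equation}\label{eq.infinity}
x^2/y=c_0+c_1t+\cdots,\qquad c_1\ne0,\quad
\text{$c_0=0$ exactly when $\epsilon=1$}.
\end{equation}
Equivalently, $y=at^{-6}+bt^{-5}+\cdots$ if $\epsilon=0$ and
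$y=bt^{-7}+\cdots$ if $\epsilon=1$, with $a,b\ne0$.

\subsection{The triple of a plane curve}\label{model}
Let $C$ be any curve of degree~$m$ with the set of singularities
$\bS(w)$. All branches at~$O$ are singular, so no line through~$O$ is
a component of~$C$. After the blow-up, each such line
meets~$\tilde C$ with total multiplicity~$3$. Hence the singular
points of~$\tilde C$ lie on distinct lines, and the line through the
$\bE_6$ point meets~$\tilde C$ nowhere else. Every component must
meet this line, and $\bE_6$ has one branch, so $C$ is irreducible.

Call coordinates $(x,y)$ as in~\ref{local} \emph{adapted} if the
$\bE_6$ point lies over $x=\infty$ and $Q$ lies over $x=0$. In such
coordinates \eqref{eq.infinity} holds. Let the $\bA_{2w_i}$ point lie
over~$x_i$, and put $\alpha=\prod(x-x_i)^{w_i}$. The equation of~$C$
is cubic in~$y$, and its leading coefficient cuts out
$\tilde C\cap E$. So it can be normalized as
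\[
F=\alpha^2y^3+a_2(x)y^2+a_1(x)y+a_0(x)=0 .
\]
On the $\bA_{2w_i}$ branch, $y$ has a pole of order~$2w_i$, while
$x-x_i$ vanishes to order at least~$2$. Hence the three values of
$\alpha y$ stay bounded near every finite~$x$, and their sum
$-a_2/\alpha$ is a polynomial, say $-3s$. Completing the cube, we
obtain
\begin{equation}\label{eq.model}
\alpha F=P:=Y^3-3pY+2q,\qquad Y=\alpha y+s,
\end{equation}
where $3p=3s^2-a_1$ and $2q=2s^3-a_1s+\alpha a_0$.

\begin{proposition}\label{invariant}
The triple $(p,q,\alpha)$ is extremal, and its equivalence class
depends only on the equisingular deformation family of~$C$.
\end{proposition}

\begin{proof}
We check the three conditions of Definition~\ref{def.triple}.

(1) With $x=t^{-3}$, the roots of~$P$ near infinity are
$Y(\omega t)$, $\omega^3=1$. Their sum is zero, so $Y(t)$ is obtained
from~$\alpha y$ by deleting all terms whose exponents are divisible
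by~$3$. By~\eqref{eq.infinity}, the lowest exponent prime to~$3$
in~$y$ is $-5-2\epsilon$. Hence $Y(t)$ has a pole of order
$3(k-2)+5+2\epsilon=N$. Vieta's formulas give $\deg q=N$ and
$\deg p\le2N/3$.

(2) Since $\alpha(0)\ne0$, the curve $P=0$ has a point of
type~$\bA_{d-1}$ over $x=0$. The tangent at such a point meets the
curve with multiplicity at least~$4$, so it is not the line $x=0$.
Thus the multiple root of $P(0,Y)$ is exactly double, and
$p(0)\ne0$. By~\eqref{eq.factor}, $x^d$ divides~$\Delta$.

(3) The $x_i$ are distinct and nonzero. The function~$x$ is ramified
on the $\bA_{2w_i}$ branch, so the roots of~$P$ are not all
single-valued near~$x_i$. Hence $\Delta(x_i)=0$.

Adapted coordinates are unique up to
$(x,y)\mapsto(\lambda x,\mu y+ax+b)$. As $Y/\alpha$ is the difference
between~$y$ and the mean of its three values, such a change only
rescales $x$ and~$Y$, and the class of the triple is preserved.

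In an equisingular deformation the points $O$ and~$Q$ move
continuously. (They cannot collide, since the Milnor number at~$O$ is
constant.) So does the $\bE_6$ point, being the only triple point
of~$\tilde C$. We can therefore choose adapted coordinates
continuously. Then $F$, $\alpha$, $s$, $p$, $q$ vary continuously,
and Proposition~\ref{rigid} applies.
\end{proof}

\section{The fundamental group}\label{S.group}

\subsection{Reduction to one branch}
The group is controlled by the branch~\eqref{eq.infinity}.

\begin{proposition}\label{group}
A curve~$C$ of degree~$m$ with the set of singularities $\bS(w)$ has
$\pi_1(\PP^2\sminus C)=\Z_m$.
\end{proposition}

\begin{proof}
Take adapted coordinates and put $\xi=1/x$, $z=y/x^2$. Let $C'$ be
the closure of the image of~$C$ in the $(\xi,z)$-plane, and let
$U=\C^2\sminus C'$. The set $U\sminus\{\xi=0\}$ is Zariski open both
in~$U$ and in $\PP^2\sminus C$, so its fundamental group maps onto
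the groups of both spaces. The kernel of the map onto $\pi_1(U)$ is
normally generated by a meridian of the line $\xi=0$.
By~\eqref{eq.infinity} the origin is not on~$C'$, so we can take for
this meridian a small circle about the origin in the line $z=0$.
In~$\PP^2$, this is a small circle in the line $y=0$ about its point
at infinity, which is not on~$C$. Hence $\pi_1(\PP^2\sminus C)$ is a
quotient of $\pi_1(U)$.

The group $\pi_1(U)$ is generated by loops in a generic fiber
$U_\delta=U\cap\{\xi=\delta\}$. Indeed, after finitely many fibers
are removed, $\xi\colon U\to\C$ becomes a locally trivial fibration.
The group of its total space is generated by $\pi_1(U_\delta)$ and
meridians of the removed fibers, and the latter are trivial in~$U$
because $C'$ contains no line $\xi=\mathrm{const}$.

Now put $\zeta=1/z$. By~\eqref{eq.infinity}, the whole of~$C'$ over a
small disk $|\xi|<\rho$ lies in the graph $\xi=\phi(\zeta)$ of a
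function holomorphic near~$c_0$. Choose a disk~$D$ about~$c_0$ on
which $|\phi|<\rho$. The set
\[
V=\{(\xi,\zeta):\zeta\in D\sminus\{0\},\ |\xi|<\rho,\
\xi\ne\phi(\zeta)\}\subset U
\]
is homeomorphic to the product of $D\sminus\{0\}$ and a punctured
disk, so $\pi_1(V)$ is abelian. For small~$\delta$, all three points
of~$C'$ over $\xi=\delta$ have $\zeta\in D$. Then
$U_\delta\sminus V$ is a disk with at most one puncture, namely
$\zeta=0$, and every loop in~$U_\delta$ can be pushed into~$V$. Thus
$\pi_1(U)$ is abelian. Since $C$ is irreducible,
$\pi_1(\PP^2\sminus C)=H_1(\PP^2\sminus C)=\Z_m$.
\end{proof}

\section{The construction}\label{S.construction}

\subsection{The curve of a triple}
It remains to read~\eqref{eq.model} from right to left.

\begin{proposition}\label{existence}
Every extremal triple arises, as in~\ref{model}, from a curve of
degree~$m$ with the set of singularities $\bS(w)$.
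\end{proposition}

\begin{proof}
Let $B\subset\C^2$ be the curve $P=Y^3-3pY+2q=0$. Since $3M<2N$ and
$N$ is prime to~$3$, it has a single branch over $x=\infty$, of the
form $x=t^{-3}$, $Y=bt^{-N}+\cdots$, $b\ne0$. In particular, $B$ is
irreducible. By Lemma~\ref{wronskian} and~\eqref{eq.factor}, its only
singular point is an $\bA_{d-1}$ over $x=0$.

Let $\eta_i$ be the simple root of~$P$ near~$x_i$,
see~\eqref{eq.factor}. Since $\sum w_i<k$, there is a monic
polynomial~$s$ of degree~$k$ with
$s\equiv\eta_i\bmod(x-x_i)^{w_i}$ whenever $w_i>0$. Define
$C\subset\PP^2$ as the closure of the image of~$B$ under
\[
(x,Y)\mapsto(x,y),\qquad y=(Y-s)/\alpha .
\]
This map is an isomorphism where $\alpha\ne0$, so only the branches
over the points $x_i$ and~$\infty$ need to be examined.

Over~$x_i$ there are two branches. On the branch $Y=\eta_i$, the
function~$y$ is holomorphic in~$x$, which gives a smooth point
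of~$C$. On the other branch put $x=x_i+t^2$.
By~\eqref{eq.factor}, the first two Taylor coefficients of
$Y-s=-\eta_i/2-s+\sqrt\psi$ are nonzero. Since $\alpha$ is even
in~$t$, we get
\[
1/y=ct^{2w_i}+c't^{2w_i+1}+\cdots,\qquad c,c'\ne0 .
\]
This is an $\bA_{2w_i}$ point of~$\tilde C$ meeting~$E$ with
index~$2w_i$.

Over~$\infty$, the function $s/\alpha$ is a series in~$t^3$ starting
with~$t^{-6}$, and $Y/\alpha$ starts with $bt^{-5-2\epsilon}$.
So~\eqref{eq.infinity} holds, and we obtain an $\bE_6$ point
meeting~$E$ with index $3+\epsilon$.

Thus $C$ has the set of singularities $\bS(w)$. Its degree is the
number of poles of a generic linear function of $(x,y)$, which is
$\sum2w_i+6+\epsilon=m$. Finally, the coordinates are adapted, and
$P(x,\alpha y+s)$ is a cubic in~$y$ that vanishes on~$C$ and has
leading coefficient~$\alpha^3$. Hence it equals $\alpha F$, and the
triple of~$C$ is $(p,q,\alpha)$.
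\end{proof}

\subsection{Proof of Theorem~\ref{th.weights}}\label{proof.weights}
Irreducibility is proved in~\ref{model}, and the group is given by
Proposition~\ref{group}. By Propositions~\ref{invariant}
and~\ref{existence}, the set of deformation families maps onto the
set of classes of extremal triples. By Proposition~\ref{count}, the
latter has at least $Z(m,w)$ elements.\qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $h=[k/2]$, and apply Theorem~\ref{th.weights} to the sequence
\[
w=(k-1-h,1,\dots,1,0,\dots,0)
\]
with $h$ nonzero terms. If $k=4$, then $Z(10,w)=30=Z(10)$ and
$Z(11,w)=70>60=Z(11)$. Otherwise, either $h=1$ or $k-1-h\ge2$, so
\[
\nu(w)=h\binom nh\ge\binom kh\binom h\epsilon .
\]
The Catalan numbers $K_n=\frac1n\binom{2n-2}{n-1}$ satisfy
$K_{k+1}/K_k=(4k-2)/(k+1)\ge2$. Hence $K_n/(1+\epsilon)\ge K_k$, and
$Z(m,w)\ge Z(m)$.\qed

\begin{remark}\label{growth}
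There are $\binom{n+k-3}{k-2}=4^{k-o(k)}$ sequences~$w$. Up to
rearrangement they are partitions of $k-2$, of which there are
$e^{O(\sqrt k)}$. So $\nu(w)=4^{k-o(k)}$ for some~$w$. As also
$K_n=4^{k-o(k)}$, this choice gives $Z(m,w)=4^{m-o(m)}$.
\end{remark}

\end{document}
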